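\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{problem}[teo]{Problem}
\newtheorem{question}[teo]{Question}
\newtheorem{ex}[teo]{Example}

\newcommand{\M}{\mathsf{M}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\title{Flag Whitney numbers of matroids and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flag Whitney numbers of a matroid count its chains of flats with prescribed ranks. We prove that, in every sufficiently large fixed rank, no algorithm can decide whether a linear inequality among these numbers holds for all matroids. In fact, the valid inequalities are not recursively enumerable. We also show that the closed cone spanned by the flag vectors of the matroids of rank $r$ is not semialgebraic when $r\geq 6$, whereas it is known to be polyhedral when $r=3$. The main ingredient is an infinite family of inequalities in rank $7$, for which projective geometries with one point removed give cases of equality.
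\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\M$ be a matroid of rank $r$ and let $S\subseteq\{1,\ldots,r-1\}$. The \emph{flag Whitney number} $f_S(\M)$ is the number of chains of flats of $\M$ whose set of ranks is $S$. These $2^{r-1}$ numbers form the \emph{flag vector} of $\M$.

Several central theorems of matroid theory are linear inequalities in the flag vector. The oldest is the theorem of de Bruijn and Erd\H{o}s \cite{dBE}, which says that $f_1\leq f_2$ in rank $3$. The top-heavy inequalities $f_k\leq f_{r-k}$ for $k\leq r/2$ were conjectured by Dowling and Wilson \cite{DW}, and proved by Huh and Wang \cite{HW} for representable matroids and by Braden et al. \cite{BHMPW} in general. Each coefficient of the Kazhdan--Lusztig polynomial of a matroid \cite{EPW} is a linear combination of flag Whitney numbers \cite{Wakefield}, so the non-negativity of these coefficients \cite{BHMPW} is a statement of the same kind. It is natural to look for a complete list.

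\begin{problem}\label{problem}
Determine all the linear inequalities satisfied by the flag Whitney numbers of the matroids of rank $r$. In particular, do they follow from finitely many of them?
\end{problem}

For arbitrary graded posets the analogous problem was solved by Billera and Hetyei \cite{BH}, who showed that finitely many inequalities suffice in each rank. For matroids, Nyman \cite{Nyman} found a complete finite list when $r=3$, and Nyman and Swartz \cite{NS} obtained families of inequalities in all ranks. To our knowledge, Problem \ref{problem} has remained open for every $r\geq 4$.

The number of elements is unbounded in this problem. When it is fixed, the valid inequalities are governed by a polytope, which was studied for general valuative invariants by Ferroni and Fink \cite{FF}. We also mention that several individual conjectures on Whitney numbers and Kazhdan--Lusztig coefficients have recently been disproved \cite{Larson,DLLW,ChengLiu}.

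\subsection{Outline and main results}

We give a negative solution to Problem \ref{problem}. A \emph{flag form of rank $r$} is a linear combination $\varphi=\sum_S c_Sf_S$, where $S$ ranges over the subsets of $\{1,\ldots,r-1\}$. It is \emph{integral} if all the $c_S$ are integers, and \emph{valid} if $\varphi(\M)\geq0$ for every matroid $\M$ of rank $r$.

Section \ref{sec:two} fixes the notation. In Section \ref{sec:three} we construct three flag forms that behave like the first three moments of a measure on the non-negative integers.

\begin{teo}\label{thm:moments}
For each $r\geq7$ there are explicit valid integral flag forms $m_0^r$, $m_1^r$, $m_2^r$ of rank $r$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item For every integer $k\geq0$, the form $m^r_2-(2k+1)\,m^r_1+k(k+1)\,m^r_0$ is valid.
\item The three forms vanish on modular matroids.
\item Let $q$ be a prime power. On the projective geometry of rank $r$ over $\mathbb{F}_q$ with one point deleted, $(m^r_0,m^r_1,m^r_2)$ is a positive multiple of $(1,\,q+1,\,(q+1)^2)$.
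\end{enumerate}
\end{teo}

In Section \ref{sec:four} we use these forms to encode Diophantine equations, and obtain our main result.

\begin{teo}\label{thm:main}
There is an integer $r_0$ such that, for every fixed $r\geq r_0$, the set of valid integral flag forms of rank $r$ is not recursively enumerable. In particular, no algorithm decides whether a given linear inequality holds for the flag Whitney numbers of all matroids of rank $r$.
\end{teo}

New valid forms can be produced from old ones by non-negative linear combinations and by the convolution product recalled in Section \ref{sec:two}. Theorem \ref{thm:main} shows that these operations cannot complete any effective list.

\begin{cor}\label{cor:incomplete}
Let $r\geq r_0$.
\begin{enumerate}[\normalfont(a)]
\item No recursively enumerable family of valid integral flag forms generates all the valid forms of rank $r$ under convolution and non-negative linear combinations.
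\item If ZFC is consistent, then there is a valid integral flag form of rank $r$ whose validity is not provable in ZFC.
\end{enumerate}
\end{cor}

The constant $r_0$ given by the proof is large, but finite generation already fails in small rank. Let $\mathscr{C}_r$ be the closed convex cone spanned by the flag vectors of the matroids of rank $r$. In Section \ref{sec:five} we prove the following.

\begin{teo}\label{thm:cone}
For every $r\geq6$, the cone $\mathscr{C}_r$ is not semialgebraic. In particular, the valid flag forms of rank $r$ are not the non-negative combinations of finitely many of them.
\end{teo}

Section \ref{sec:six} treats connected matroids and records what our methods leave open.

The overall plan of the reduction in Section \ref{sec:four} is due to Hatami and Norin \cite{HN}, who proved that linear inequalities in graph homomorphism densities are undecidable. They extract integer variables from the vertices of a piecewise linear bound of Bollob\'as \cite{Bollobas}. Here that role is played by Theorem \ref{thm:moments}. The new ingredients are this theorem and the way in which the variables are kept apart in Proposition \ref{prop:transfer}.

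\section{Basics and Notations}\label{sec:two}

Our terminology for matroids follows Oxley \cite{Oxley}. All matroids and lattices are finite, and $\mathbb{N}=\{0,1,2,\ldots\}$.

\subsection{Geometric lattices}

The flag vector of a matroid depends only on its lattice of flats, so we work with geometric lattices. Intervals and products of geometric lattices are geometric, and intervals and products of modular lattices are modular. The elements of rank $1$, $2$ and $3$ are called \emph{points}, \emph{lines} and \emph{planes}. We identify an element with the set of points below it. An interval of length two has at least two middle elements, and we call it a \emph{diamond} if it has exactly two.

For a geometric lattice $\Pi$ of rank $3$ we write
\[
\delta(\Pi)=f_2(\Pi)-f_1(\Pi),
\]
and we let $d(\Pi)$ be the number of lines of $\Pi$ with exactly two points. Notice that $\delta$ is a flag form.

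\begin{teo}[de Bruijn--Erd\H{o}s \cite{dBE}]\label{thm:dBE}
Every geometric lattice $\Pi$ of rank $3$ satisfies $\delta(\Pi)\geq0$. Equality holds if and only if $\Pi$ is modular, that is, if and only if $\Pi$ is a projective plane or has all its points but one on a line.
\end{teo}

\begin{lema}\label{lem:twolines}
Let $\Pi$ be a geometric lattice of rank $3$.
\begin{enumerate}[\normalfont(a)]
\item Suppose that a point $p$ lies on exactly two lines, which have $a+1$ and $b+1$ points. Then $\delta(\Pi)=(a-1)(b-1)$. If $a,b\geq2$, then no other point lies on exactly two lines.
\item At most $d(\Pi)$ points lie on exactly two lines.
\end{enumerate}
\end{lema}

\begin{proof}
In (a), the two lines through $p$ contain all the $a+b+1$ points. There are $ab$ further lines, and each has two points. Hence $\delta(\Pi)=(ab+2)-(a+b+1)$. Apart from $p$, the points of the first line lie on $b+1$ lines, and those of the second lie on $a+1$ lines. This proves (a).

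For (b) we may assume that there is such a point $p$, and that $a\geq b$. If $b\geq2$, then $p$ is the only such point and $d(\Pi)=ab$. If $a>b=1$, then both numbers equal $a+1$. If $a=b=1$, then both equal $3$.
\end{proof}

\begin{ex}\label{ex:punctured}
Let $q$ be a prime power and $r\geq3$. Let $L_{r,q}$ be the lattice of flats of the projective geometry of rank $r$ over $\mathbb{F}_q$ with one point $s$ deleted. Every subspace of dimension at least $2$ is spanned by its points other than $s$. Therefore $L_{r,q}$ is the lattice of subspaces of $\mathbb{F}_q^r$ with the single element $s$ removed, and it has the following two properties.
\begin{itemize}
\item Every interval $[F,F']$ with $F\neq\hz$ is an interval of the lattice of subspaces, and in particular is modular.
\item For a plane $G$, we have $\delta([\hz,G])=1$ if the subspace $G$ contains $s$, and $\delta([\hz,G])=0$ otherwise.
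\end{itemize}
These punctured geometries are classical. More general deletions from projective geometries are used by Cheng and Liu in \cite{ChengLiu}.
\end{ex}

\subsection{Convolution of flag forms}

The following product goes back to Kalai \cite{Kalai}.

\begin{defi}
Let $\varphi$ and $\psi$ be flag forms of ranks $a$ and $b$. Their \emph{convolution} is defined on geometric lattices $L$ of rank $a+b$ by
\[
(\varphi*\psi)(L)=\sum_{\rk F=a}\varphi([\hz,F])\,\psi([F,\ho]).
\]
\end{defi}

Since $f_S*f_T=f_{S\cup\{a\}\cup(T+a)}$, the convolution is again a flag form. The product is associative, and it preserves integrality and validity. We write $\one_a$ for the form $f_\varnothing$ of rank $a$, which is constantly $1$, and we agree that $\varphi*\one_0=\varphi$.

\section{A family of inequalities in rank seven}\label{sec:three}

In a projective space of rank $4$, the number of points on a line equals the number of planes through it. Thus $f_2$, $f_{12}$ and $f_{123}$ are the moments of orders $0$, $1$ and $2$ of the line sizes. We first show that the resulting inequalities hold in every geometric lattice of rank $4$, up to an error that counts diamonds. We then bound the number of diamonds, weighted by the value of $\delta$ below them, by a flag form that vanishes on the lattices $L_{r,q}$.

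\subsection{Lines in rank four}

For a geometric lattice $N$ of rank $4$, put
\[
D(N)=\sum_{\rk\pi=3}d([\hz,\pi]).
\]

\begin{prop}\label{prop:rankfour}
For every geometric lattice $N$ of rank $4$ and every integer $k\geq0$,
\[
f_{123}(N)-(2k+1)f_{12}(N)+k(k+1)f_2(N)\geq-(2k+1)D(N).
\]
\end{prop}

\begin{proof}
For a line $\ell$, let $x(\ell)$ be the number of points on $\ell$ and $y(\ell)$ the number of planes containing $\ell$. Then $f_{12}(N)=\sum_\ell x(\ell)$ and $f_{123}(N)=\sum_\ell x(\ell)y(\ell)$. Call two lines \emph{skew} if their join is $\ho$. If $\ell$ and $\ell'$ are skew, then distinct points of $\ell'$ span distinct planes with $\ell$, so
\begin{equation}\label{eq:skew}
x(\ell')\leq y(\ell).
\end{equation}
For a point $z$, let $t_z$ be the number of planes $\pi>z$ such that $[z,\pi]$ is a diamond. Lemma \ref{lem:twolines}(b), applied to each plane, gives $\sum_z t_z\leq D(N)$.

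Fix an integer $j$, and consider the disjoint sets of lines
\[
\mathscr{B}=\{\ell: x(\ell)\geq j>y(\ell)\},\qquad \mathscr{S}=\{\ell: y(\ell)\geq j>x(\ell)\}.
\]
By \eqref{eq:skew}, every line that is skew to a member of $\mathscr{B}$ belongs to $\mathscr{S}$. Let $b_z$ and $s_z$ be the numbers of lines of $\mathscr{B}$ and of $\mathscr{S}$ through the point $z$. We claim that
\begin{equation}\label{eq:threshold}
\sum_{\ell\in\mathscr{S}}x(\ell)-\sum_{\ell\in\mathscr{B}}x(\ell)=\sum_z(s_z-b_z)\geq-\sum_z t_z.
\end{equation}

Suppose that $z$ is not on some line $\ell_0\in\mathscr{B}$. Put $\pi=z\vee\ell_0$, and let $h$ be the number of lines of $\pi$ through $z$, so that $h\geq x(\ell_0)$. A line through $z$ that is not contained in $\pi$ is skew to $\ell_0$, and hence belongs to $\mathscr{S}$. In particular $b_z\leq h$.

Fix one such line $\lambda$. For each line $\lambda'$ with $z<\lambda'<\pi$, the plane $\lambda\vee\lambda'$ meets $\pi$ exactly in $\lambda'$. We obtain $h$ distinct planes, any two of which meet exactly in $\lambda$. At least $h-t_z$ of them contain a third line through $z$. These third lines are distinct from each other and from $\lambda$, and none of them lies in $\pi$. Hence $s_z\geq1+h-t_z$, and consequently
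\begin{equation}\label{eq:local}
s_z-b_z\geq1-t_z\qquad\text{and}\qquad s_z\geq x(\ell_0)-t_z.
\end{equation}
We now distinguish three cases.
\begin{itemize}
\item If $\mathscr{B}$ is empty, then \eqref{eq:threshold} is clear.
\item If $\mathscr{B}=\{\ell_0\}$, then $\sum_z b_z=x(\ell_0)$. The second inequality in \eqref{eq:local}, for a single point $z\notin\ell_0$, gives \eqref{eq:threshold}.
\item If $|\mathscr{B}|\geq2$, then at most one point $z_0$ lies on all the lines of $\mathscr{B}$, and the first inequality in \eqref{eq:local} holds at every other point. If $z_0$ exists, then $b_{z_0}=|\mathscr{B}|$ is at most the number of the other points. In either case, summing over $z$ gives \eqref{eq:threshold}.
\end{itemize}

Put $K=2k+1$. Adding the inequalities \eqref{eq:threshold} for $j=1,\ldots,K$ yields
\[
\sum_\ell x(\ell)\bigl(\min\{y(\ell),K\}-\min\{x(\ell),K\}\bigr)\geq-KD(N).
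\]
It follows that the left-hand side in the statement is at least
\[
-KD(N)+\sum_\ell\Bigl(x(\ell)\min\{x(\ell),K\}-Kx(\ell)+k(k+1)\Bigr).
\]
A summand equals $(x(\ell)-k)(x(\ell)-k-1)$ if $x(\ell)\leq K$, and it equals $k(k+1)$ otherwise. Both expressions are products of two consecutive integers, so they are non-negative.
\end{proof}

\subsection{Diamonds above a non-modular plane}

Consider the valid flag form of rank $5$ given by
\[
\varepsilon=\one_1*\delta*\one_1+\one_2*\delta.
\]
Its value is the sum of $\delta$ over all the intervals of length three whose lower end is not $\hz$.

\begin{prop}\label{prop:rankfive}
Let $L$ be a geometric lattice of rank $5$. Then
\[
\sum_G\delta([\hz,G])\leq\varepsilon(L),
\]
where the sum runs over the planes $G$ such that $[G,\ho]$ is a diamond.
\end{prop}

\begin{proof}
Only the planes with $\delta([\hz,G])>0$ need to be considered. Such a plane $G$ lies in exactly two hyperplanes $H$ and $H'$. We say that $G$ has \emph{type I} if one of the sets $H\smallsetminus G$ and $H'\smallsetminus G$ is contained in a line that meets $G$. Otherwise we say that it has \emph{type II}.

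Suppose that $G$ has type I. Name the hyperplanes so that $H\smallsetminus G\subseteq\lambda$, where the line $\lambda$ meets $G$ in the point $p$, and choose $e\in H\smallsetminus G$. In the matroid obtained from $H$ by contracting $e$, the restriction to $G$ is unchanged, and every remaining element is parallel to $p$. Thus $[e,H]\cong[\hz,G]$.

We claim that the pair $(e,H)$ determines $G$. Let $U$ be the set of points $u\in H\smallsetminus\{e\}$ such that the line $e\vee u$ has exactly two points. If $u\in G\smallsetminus\{p\}$, then $e\vee u$ is different from $\lambda$, so it meets $G$ only in $u$ and $H\smallsetminus G$ only in $e$. If $u\notin G$, then $e\vee u=\lambda$ contains the third point $p$. Hence
\[
G\smallsetminus\{p\}\subseteq U\subseteq G.
\]
As $\delta([\hz,G])>0$, Theorem \ref{thm:dBE} shows that $G\smallsetminus\{p\}$ is not contained in a line. Therefore $G$ is the join of $U$, which proves the claim. The planes of type I thus contribute at most $(\one_1*\delta*\one_1)(L)$.

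Suppose now that $G$ has type II, and let $v$ be its number of points. For a line $\ell<G$, let $a_\ell$ be the number of planes other than $G$ between $\ell$ and $H$. Define $b_\ell$ in the same way using $H'$. The interval $[\ell,\ho]$ has rank $3$, and its point $G$ lies on exactly two of its lines. By Lemma \ref{lem:twolines}(a),
\[
\delta([\ell,\ho])=(a_\ell-1)(b_\ell-1).
\]
If $a_\ell=1$, then there is a plane $\pi_\ell$ that contains $H\smallsetminus G$ and meets $G$ exactly in $\ell$. Suppose that two distinct lines $\ell$, $\ell'$ with $a_\ell=a_{\ell'}=1$ share a point $p$. Then $\pi_\ell\neq\pi_{\ell'}$, so $\pi_\ell\cap\pi_{\ell'}$ is a line containing $p$ and $H\smallsetminus G$. This is impossible for type II.

The lines with $a_\ell=1$ are therefore pairwise disjoint, and there are at most $v/2$ of them. The same holds for the lines with $b_\ell=1$. Since $G$ has $v+\delta([\hz,G])$ lines, at least $\delta([\hz,G])$ of them satisfy $a_\ell,b_\ell\geq2$. Each of these has $\delta([\ell,\ho])\geq1$. Each also determines $G$, because by Lemma \ref{lem:twolines}(a) the element $G$ is the only point of $[\ell,\ho]$ that lies on exactly two lines. The planes of type II thus contribute at most $(\one_2*\delta)(L)$.
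\end{proof}

\subsection{The proof of Theorem \ref{thm:moments}}

Let $\rho=\varepsilon*\one_1*\one_1$, which is a valid form of rank $7$.

\begin{defi}
Regarding $f_2$, $f_{12}$ and $f_{123}$ as forms of rank $4$, we define
\[
m^7_0=\delta*f_2+\rho,\qquad m^7_1=\delta*f_{12},\qquad m^7_2=\delta*f_{123}+\rho.
\]
For $r\geq7$ we put $m^r_i=m^7_i*\one_{r-7}$, and we write $m^r=(m^r_0,m^r_1,m^r_2)$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The forms are valid and integral by construction. Since convolution with $\one_{r-7}$ preserves validity, it suffices to prove (a) for $r=7$. Let $L$ be a geometric lattice of rank $7$. For a plane $G$, the number $D([G,\ho])$ counts the chains $G<F<F'$ of ranks $3,5,6$ such that $[G,F]$ is a diamond. Applying Proposition \ref{prop:rankfive} to each interval $[\hz,F]$, we get
\[
\sum_{\rk G=3}\delta([\hz,G])\,D([G,\ho])\leq\sum_{\substack{F<F'\\ \rk F=5,\ \rk F'=6}}\varepsilon([\hz,F])=\rho(L).
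\]
Now apply Proposition \ref{prop:rankfour} to each $[G,\ho]$, multiply by $\delta([\hz,G])\geq0$, and sum over $G$. This gives
\[
\bigl(m^7_2-(2k+1)m^7_1+k(k+1)m^7_0\bigr)(L)\geq\bigl(1+k(k+1)-(2k+1)\bigr)\rho(L).
\]
The right-hand side is $k(k-1)\rho(L)\geq0$, which proves (a).

Every term of $m^r_i$ has $\delta$ as a convolution factor, so (b) follows from Theorem \ref{thm:dBE}.

For (c) we use Example \ref{ex:punctured}. The form $\rho$ vanishes on every lower interval of rank $7$ of $L_{r,q}$, because it evaluates $\delta$ only on intervals whose lower end is not $\hz$. Moreover, each interval of length two whose lower end is not $\hz$ has $q+1$ middle elements. Hence
\[
m^r(L_{r,q})=w\cdot\bigl(1,\,q+1,\,(q+1)^2\bigr),
\]
where $w>0$ is the number of chains of subspaces of dimensions $3,5,7$ containing $s$.
\end{proof}

\section{Direct sums and undecidability}\label{sec:four}

\subsection{From polynomials to flag forms}

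Put $\gamma(x)=(1,x,x^2)$. Let $\mathscr{K}\subseteq\mathbb{R}^3$ be the closed convex cone of the vectors $(a,b,c)$ such that $a,b\geq0$ and
\[
c-(2k+1)b+k(k+1)a\geq0\qquad\text{for all }k\in\mathbb{N}.
\]
By Theorem \ref{thm:moments}, we have $m^r(L)\in\mathscr{K}$ for every geometric lattice $L$ of rank $r\geq7$.

\begin{lema}\label{lem:K}
Every vector of $\mathscr{K}$ is a non-negative combination of $(0,0,1)$ and the vectors $\gamma(x)$ with $x\in\mathbb{N}$.
\end{lema}

\begin{proof}
Let $(a,b,c)\in\mathscr{K}$. If $a=0$, letting $k\to\infty$ shows that $b=0$, and then $c\geq0$. If $a>0$, put $k=\lfloor b/a\rfloor$ and write $(a,b)=\alpha(1,k)+\beta(1,k+1)$ with $\alpha,\beta\geq0$. Then $\alpha k^2+\beta(k+1)^2=(2k+1)b-k(k+1)a\leq c$.
\end{proof}

Let $p=\sum_{e\in\{0,1,2\}^n}c_e\,x_1^{e_1}\cdots x_n^{e_n}$ be an integer polynomial of degree at most $2$ in each variable. Given integers $r_1>r_2>\cdots>r_n\geq7$, we define an integral flag form of rank $r_1+\cdots+r_n$ by
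\[
\Phi_p=\sum_{e\in\{0,1,2\}^n}c_e\;m^{r_1}_{e_1}*m^{r_2}_{e_2}*\cdots*m^{r_n}_{e_n}.
\]

\begin{prop}\label{prop:transfer}
With this notation, the following statements hold.
\begin{enumerate}[\normalfont(a)]
\item If $p\geq0$ on $\mathbb{N}^n$, then $\Phi_p$ is valid.
\item If $q_1,\ldots,q_n$ are prime powers, then there is a number $w>0$ such that
\[
\Phi_p(L_{r_1,q_1}\times\cdots\times L_{r_n,q_n})=w\cdot p(q_1+1,\ldots,q_n+1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be the multilinear form on $(\mathbb{R}^3)^n$ with coefficients $c_e$, so that
\[
\Lambda(\gamma(x_1),\ldots,\gamma(x_n))=p(x_1,\ldots,x_n).
\]
By the definition of the convolution,
\begin{equation}\label{eq:chains}
\Phi_p(L)=\sum\Lambda\bigl(m^{r_1}([F_0,F_1]),\ldots,m^{r_n}([F_{n-1},F_n])\bigr),
\end{equation}
where the sum runs over the chains $\hz=F_0<\cdots<F_n=\ho$ with $\rk F_j-\rk F_{j-1}=r_j$.

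Assume that $p\geq0$ on $\mathbb{N}^n$. Since $(0,0,1)=\lim_{x\to\infty}\gamma(x)/x^2$, Lemma \ref{lem:K} and multilinearity show that $\Lambda\geq0$ on $\mathscr{K}^n$. Every summand of \eqref{eq:chains} is then non-negative, which proves (a).

Now let $L$ be the product in (b), and write $F_j=(F_{j,1},\ldots,F_{j,n})$. For each $i$ there is exactly one $j$ with $F_{j-1,i}=\hz\neq F_{j,i}$. We say that the $i$-th factor is \emph{entered} at step $j$. If no factor is entered at step $j$, then by Example \ref{ex:punctured} the interval $[F_{j-1},F_j]$ is a product of modular lattices. In that case the chain contributes zero, by Theorem \ref{thm:moments}(b).

There are $n$ factors and $n$ steps, so a chain with a non-zero contribution enters exactly one factor at each step. The factor entered at step $1$ must have rank at least $r_1$. It is therefore the first factor, and $F_1=(\ho,\hz,\ldots,\hz)$. Inductively, the factor entered at step $j$ has index at least $j$ and rank at least $r_j$, so it is the $j$-th factor and this step exhausts it. Thus only one chain contributes to \eqref{eq:chains}, and its $j$-th interval is $L_{r_j,q_j}$. Theorem \ref{thm:moments}(c) now gives (b).
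\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

We rely on two classical results.
\begin{itemize}
\item The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}: for every recursively enumerable set $R\subseteq\mathbb{N}$ there is an integer polynomial $Q(t,z_1,\ldots,z_l)$ such that $t\in\mathbb{N}$ belongs to $R$ if and only if $Q(t,z_1,\ldots,z_l)=0$ has a solution in $\mathbb{Z}^l$.
\item Vinogradov's theorem \cite{Vinogradov}: every sufficiently large odd integer is a sum of three primes. Adding $2$ or $3$, we see that every sufficiently large integer is a sum of four primes.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a recursively enumerable set $R\subseteq\mathbb{N}$ whose complement is not recursively enumerable, and a polynomial $Q$ as above. Introduce a new unknown for each intermediate sum and product in $Q$, and make a copy of an unknown whenever it has to be multiplied by itself. This turns $Q=0$ into a system
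\begin{equation}\label{eq:system}
g_1(t,z_1,\ldots,z_u)=\cdots=g_v(t,z_1,\ldots,z_u)=0,
\end{equation}
where each $g_i$ is an integer polynomial of degree at most $1$ in each $z_a$. The system has a solution in $\mathbb{Z}^u$ if and only if $t\in R$.

Take $n=5u$ new variables $x_{a,1},\ldots,x_{a,5}$, for $1\leq a\leq u$, and substitute
\begin{equation}\label{eq:subst}
z_a=x_{a,1}+x_{a,2}+x_{a,3}+x_{a,4}-x_{a,5}-3
\end{equation}
into $g_1^2+\cdots+g_v^2-1$. For each $t\in\mathbb{N}$ this gives an integer polynomial $p_t$ of degree at most $2$ in each of its $n$ variables. Put $r_0=7n+\binom n2$. Every $r\geq r_0$ can be written as $r_1+\cdots+r_n$ with $r_1>\cdots>r_n\geq7$. We fix such an expression and consider the forms $\Phi_{p_t}$ of rank $r$.

If $t\notin R$, then $g_1^2+\cdots+g_v^2\geq1$ at every integer point. Hence $p_t\geq0$ on $\mathbb{N}^n$, and $\Phi_{p_t}$ is valid by Proposition \ref{prop:transfer}(a).

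If $t\in R$, take an integer solution of \eqref{eq:system}. For each $a$, choose a prime $q_{a,5}$ so large that $z_a+q_{a,5}$ is a sum of four primes $q_{a,1},\ldots,q_{a,4}$. The numbers $x_{a,i}=q_{a,i}+1$ satisfy \eqref{eq:subst}, so $p_t$ takes the value $-1$ at this point. By Proposition \ref{prop:transfer}(b), the form $\Phi_{p_t}$ is not valid.

The coefficients of $\Phi_{p_t}$ are computable from $t$. An enumeration of the valid integral forms of rank $r$ would therefore give an enumeration of $\mathbb{N}\smallsetminus R$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:incomplete}]
Convolution is bilinear, so the forms generated by a family are the non-negative combinations of convolution products of its members. An integer vector that is a non-negative combination of integer vectors is such a combination with rational coefficients. Hence the integral forms generated by a recursively enumerable family are recursively enumerable, and (a) follows from Theorem \ref{thm:main}.

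If an integral form is not valid, then a finite matroid witnesses this, and ZFC proves that it is not valid. So, if ZFC is consistent, the integral forms that it proves valid are indeed valid. They form a recursively enumerable set, and (b) follows as well.
\end{proof}

\section{An application to the cone of flag vectors}\label{sec:five}

We regard flag forms as linear functions on the space of flag vectors. The valid forms of rank $r$ then make up the dual cone of $\mathscr{C}_r$, so they are finitely generated only if $\mathscr{C}_r$ is polyhedral. By the Tarski--Seidenberg theorem, a subset of $\mathbb{R}$ that is first-order definable from a semialgebraic set is a finite union of points and intervals. To prove Theorem \ref{thm:cone}, it is thus enough to define an infinite set of integers from $\mathscr{C}_r$.

\subsection{Rank at least seven}

\begin{proof}[Proof of Theorem \ref{thm:cone} for $r\geq7$]
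Let $X$ be the set of real numbers $x$ such that $\gamma(x)\in m^r(\mathscr{C}_r)$. By Theorem \ref{thm:moments}(c), it contains $q+1$ for every prime power $q$. As $\mathscr{K}$ is a closed convex cone, we have $m^r(\mathscr{C}_r)\subseteq\mathscr{K}$. Hence every $x\in X$ satisfies $x\geq0$ and $(x-k)(x-k-1)\geq0$ for all $k\in\mathbb{N}$. Therefore $X$ is an infinite set of integers.
\end{proof}

\subsection{Rank six}

Here we use projective planes in place of projective spaces. Put $v(x)=x^2-x+1$, so that a projective plane with $x$ points on each line has $(f_1,f_{12})=(v(x),xv(x))$. For $x\geq2$ this curve is the graph of a strictly convex increasing function, because its slope $(3x^2-2x+1)/(2x-1)$ is positive and increasing. For an integer $k\geq2$, write the chord through the points with parameters $k$ and $k+1$ as $f_{12}=\alpha_kf_1-\beta_k$.

\begin{lema}\label{lem:chord}
For each integer $k\geq2$ there is a constant $c_k>0$ such that every geometric lattice $\Pi$ of rank $3$ satisfies
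\[
f_{12}(\Pi)-\alpha_kf_1(\Pi)+\beta_k\geq-c_k\bigl(\delta(\Pi)+d(\Pi)\bigr).
\]
\end{lema}

\begin{proof}
Write $\alpha=\alpha_k$, $n=f_1(\Pi)$ and $\omega=\delta(\Pi)+d(\Pi)$, and take $c_k=\alpha(1+2\alpha^2)+|\beta_k|$. If $\omega=0$, then $\Pi$ is a projective plane by Theorem \ref{thm:dBE}. Its parameter $x$ is an integer, so the inequality follows from convexity.

We may now assume that $\omega\geq1$ and $f_{12}(\Pi)<\alpha n$. Let $\ell$ be a longest line, with $h$ points. Every point lies on at least $(n-1)/(h-1)\geq n/h$ lines, so $h>n/\alpha$. Every point outside $\ell$ lies on at least $h$ lines, so $h(n-h)<\alpha n$, and hence $n-h<\alpha^2$.

Among the $h$ lines joining a fixed outside point to the points of $\ell$, fewer than $n-h$ have a third point. Thus $d(\Pi)\geq2h-n>n-2\alpha^2$. It follows that $n\leq(1+2\alpha^2)\omega$, which implies the inequality.
\end{proof}

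\begin{proof}[Proof of Theorem \ref{thm:cone} for $r=6$]
Let $\rho'=\varepsilon*\one_1+\delta*\delta$. By Proposition \ref{prop:rankfive}, every geometric lattice $L$ of rank $6$ satisfies
\[
\sum_{\rk G=3}\delta([\hz,G])\bigl(\delta([G,\ho])+d([G,\ho])\bigr)\leq\rho'(L).
\]
Regard $f_1$ and $f_{12}$ as forms of rank $3$. Lemma \ref{lem:chord} now shows that
\begin{equation}\label{eq:six}
\delta*f_{12}-\alpha_k\,\delta*f_1+\beta_k\,\delta*\one_3+c_k\,\rho'
\end{equation}
is valid for every integer $k\geq2$. Let $X$ be the set of real numbers $x\geq2$ for which some vector of $\mathscr{C}_6$ satisfies
\[
\rho'=0\qquad\text{and}\qquad(\delta*\one_3,\ \delta*f_1,\ \delta*f_{12})=(1,\ v(x),\ xv(x)).
\]
By Example \ref{ex:punctured}, a positive multiple of the flag vector of $L_{6,q}$ shows that $q+1\in X$ for every prime power $q$. By strict convexity, the validity of \eqref{eq:six} excludes every $x$ with $k<x<k+1$. So $X$ is again an infinite set of integers.
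\end{proof}

\section{Final remarks}\label{sec:six}

\subsection{Connected matroids}

The matroids in Proposition \ref{prop:transfer}(b) are direct sums. However, after increasing $r_0$, Theorem \ref{thm:main} also holds if validity is required only for connected matroids.

To see this, choose the ranks so that $r_n\geq8$ and $r_{n-1}>r_n+1$. Let $\Phi'_p$ be the form of rank $r+1$ obtained by replacing $r_n$ with $r_n+1$. Then $\Phi_p$ and $\Phi'_p$ are the same linear combination of the $f_S$ with $S\subseteq\{1,\ldots,r-1\}$. So if $\Phi'_p$ is negative on a simple matroid $\M$, then $\Phi_p$ is negative on the truncation of $\M$. This truncation is connected, because any two elements lie in a basis of $\M$, and that basis becomes a circuit.

\subsection{Small ranks and representable matroids}

We have made no attempt to minimize $r_0$. For finite generation, Nyman's theorem and Theorem \ref{thm:cone} leave two ranks undecided.

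\begin{question}
Are the cones $\mathscr{C}_4$ and $\mathscr{C}_5$ polyhedral?
\end{question}

The matroids that witness invalidity in the proof of Theorem \ref{thm:main} combine projective geometries of different characteristics, so they are usually not representable. Our argument therefore does not answer the following.

\begin{question}
Is it decidable whether an integral flag form is non-negative on all the matroids representable over $\mathbb{R}$, or over $\mathbb{C}$?
\end{question}

\end{document}
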